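\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}
\title[On Geronimus' problem]{On Geronimus' problem for orthogonal polynomials in Newton bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05, 33C45, 33D45}
\keywords{Geronimus' problem, Brenke polynomials, functional equation, regular functional, Rodrigues formula, lattices}

\begin{abstract}
All orthogonal polynomial sequences of the form
$\sum_{k}a_{n-k}b_k(z-x_0)\cdots(z-x_{k-1})$ are determined, with no assumption on the three
complex sequences involved. This solves a problem considered by Geronimus in 1947. There are eight
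families, and for each of them the regularity conditions, the recurrence coefficients and a
functional Rodrigues formula are given.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Throughout, $\mathcal P$ is the space of complex polynomials in one variable, $\mathcal P_n$ is its
subspace of polynomials of degree at most $n$, and $\langle{\bf u},f\rangle$ is the value of a
linear functional ${\bf u}\in\mathcal P^*$ at $f$. We put
$\langle g{\bf u},f\rangle:=\langle{\bf u},gf\rangle$. A sequence $(G_n)_{n\ge0}$ with
$\deg G_n=n$ is an orthogonal polynomial sequence (OPS) if, for some ${\bf u}\in\mathcal P^*$, the
number $\langle{\bf u},G_nG_m\rangle$ vanishes exactly when $n\neq m$. Such a functional is said to
be regular. By Favard's theorem, $(G_n)_{n\geq0}$ is an OPS precisely when the monic multiples $P_n$
of the $G_n$ obey a three-term recurrence relation (TTRR)
\begin{equation}\label{TTRR}
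P_{n+1}=(z-B_n)P_n-C_nP_{n-1}\quad(n=0,1,\ldots),\quad P_{-1}=0,
\end{equation}
in which $C_1,C_2,\ldots$ are all nonzero.

In 1947 Ya. L. Geronimus \cite{G1947} took up the following problem: \emph{find all sequences of
complex numbers $(a_n)_{n\ge0}$, $(b_n)_{n\ge0}$, $(x_n)_{n\ge0}$ for which the polynomials}
\begin{equation}\label{Gn}
G_n(z):=\sum_{k=0}^na_{n-k}\,\omega_k(z)\,,\quad \omega_k(z):=b_k\prod_{j=0}^{k-1}(z-x_j)
\quad(n,k=0,1,\ldots)
\end{equation}
\emph{form an OPS.} The condition $\deg G_n=n$ requires $a_0b_n\neq0$. So we always assume that
$b_n\ne0$ for all $n$ and that $a_0=b_0=1$, and we describe the data by the nodes $x_k$ together with
\begin{equation}\label{data}
A(t):=\sum_{n\geq0}a_nt^n\,,\qquad r_0:=0\,,\qquad r_k:=\frac{b_{k-1}}{b_k}\quad(k=1,2,\ldots)\,.
\end{equation}
All power series are formal. Geronimus gave necessary and sufficient conditions for orthogonality. In
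our notation, a criterion of this kind results from expanding \eqref{TTRR} in the basis
$(\omega_k)_{k\geq0}$.

\begin{thmA}
The polynomials \eqref{Gn} form an OPS if and only if there are numbers $B_n$ and $y_n\neq0$
$(n=0,1,\ldots)$ such that
$$
a_{m+1}r_k+a_mx_k=a_{m+1}r_{k+m+1}+a_mB_{k+m}+a_{m-1}y_{k+m-1}\quad(k,m=0,1,\ldots),
$$
the last term being absent for $m=0$.
\end{thmA}

This is a doubly infinite nonlinear system in five unknown sequences, and it does not tell us what
the polynomials are. It has been solved when the nodes are prescribed in advance. Constant nodes give
the polynomials of Brenke \cite{B1945}, among which Chihara \cite{C1968,C1971} found all the
orthogonal ones. Al-Salam and Verma treated nodes that alternate between two values \cite{AV1982}
and nodes in geometric progression \cite{AV1988}. The general case is recorded as unsolved in
Al-Salam's survey \cite{A1990} and in Ismail's book \cite[Section 24.7]{I2005}, and we know of no
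later solution. Classification theorems for eigenfunctions do not apply, since no eigenvalue
equation is given. This concerns both the results on Newton bases in \cite{VZ2016,V2021} and the
recent solution of the Bochner--Krall problem \cite{CS2026}.

Our approach has a parallel in the theory of classical OPS on lattices. A lattice is a function
$x(s)=\mathfrak c_1q^{-s}+\mathfrak c_2q^s+\mathfrak c_3$, where $0<q\neq1$, or
$x(s)=\mathfrak c_4s^2+\mathfrak c_5s+\mathfrak c_6$, where one sets $q=1$. Let $\mathrm D_xf$ and
$\mathrm S_xf$ be the divided difference and the mean of $f$ over the points $x(s\pm\frac12)$,
regarded as polynomials in $x(s)$.\footnote{For a constant lattice, $\mathrm D_x$ is the derivative
and $\mathrm S_x$ is the identity.} A regular functional, and its OPS, are called classical on the
lattice if
\begin{equation}\label{Pearson}
\langle{\bf u},\phi\,\mathrm D_xf+\psi\,\mathrm S_xf\rangle=0\quad(f\in\mathcal P)
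\end{equation}
for some nonzero pair $(\phi,\psi)\in\mathcal P_2\times\mathcal P_1$. Put
$$
d_n:=\frac{\phi''}{2}\,\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}}+\psi'\,\frac{q^{n/2}+q^{-n/2}}{2}\,,
$$
which means $d_n=n\phi''/2+\psi'$ if $q=1$. Castillo, Mbouna and Petronilho
\cite[Theorems 4.1 and 4.2]{CMP} attach to $(\phi,\psi)$ explicit polynomials
$\phi^{[n]}\in\mathcal P_2$ and $\psi^{[n]}\in\mathcal P_1$, and prove the following.

\begin{thmB}
A nonzero solution ${\bf u}$ of \eqref{Pearson} is regular exactly when, for every $n\geq0$,
$d_n\neq0$ and $\psi^{[n]}$ does not divide $\phi^{[n]}$. In that case $B_n$ and $C_n$ have closed
expressions in terms of $\phi$ and $\psi$.
\end{thmB}

Their proof follows the functional equation through all the higher derivatives ${\bf u}^{[k]}$ of
${\bf u}$. As functions of $k$, the coefficients of these equations satisfy a linear difference
system with constant coefficients, which can be solved. A Rodrigues formula, valid without
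regularity, then leaves one nonvanishing condition for each $k$.

The purpose of this paper is to solve Geronimus' problem. Here
neither the lattice nor the derivative is known beforehand. We take as derivative the operator
$\omega_k\mapsto\omega_{k-1}$. The equations for the functionals ${\bf u}^{[k]}$ again produce a
linear system in $k$ with constant coefficients, but these coefficients now depend on the unknown
series $A$. The spectrum of the shift $k\mapsto k+1$ on the space of solutions turns out to determine
$A$. The outcome is a list of eight families (Theorem \ref{main}). In particular, the nodes are
forced to lie on a lattice, with complex $q$ allowed, or to alternate between two values. We claim no
priority for the individual families, which belong to the Askey and $q$-Askey schemes or have nodes of
the kinds studied in \cite{C1968,AV1982,AV1988}. What is new is that the list is complete.

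Section \ref{S2} studies the linear system. Section \ref{S3} derives it from the functional
equations and proves the Rodrigues formula. The classification is stated and proved in
Section \ref{S4}. In Section \ref{S5} we identify the eight families, four of them by means of
Theorem B.

\section{Preliminary results on a linear difference system}\label{S2}

In this section $A$ is any power series with $A(0)=1$. The degree of a nonzero rational function is
the degree of its numerator minus that of its denominator.

\subsection{Definitions and basic properties}

Let $E$ be the shift on sequences indexed by $k=0,1,\ldots$, so that $(Er)_k=r_{k+1}$. Define
polynomials $f_j$ by
$$
\frac{A(t)}{A(tE)}=\sum_{j\geq0}f_j(E)\,t^j\,.
$$

\begin{definition}\label{defS}
$\mathcal S_A$ is the set of sequences $w=(w_k)_{k\geq0}$ of polynomials $w_k(t)=r_k+x_kt$ such that
every term of the sequence
\begin{equation}\label{vw}
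v:=\frac{A(t)}{A(tE)}\,w
\end{equation}
is a polynomial of degree at most two in $t$. We then write $v_k(t)=r_k+B_kt+y_kt^2$. The series $A$
is admissible if, for some $w\in\mathcal S_A$, infinitely many $y_k$ are nonzero.
\end{definition}

No condition is put on $r_0$ here. Coefficientwise, $w\in\mathcal S_A$ means that
\begin{equation}\label{system}
f_j(E)\,r+f_{j-1}(E)\,x=0\quad(j=3,4,\ldots)\,,
\end{equation}
and then
\begin{equation}\label{By}
B=f_1(E)\,r+x\,,\qquad y=f_2(E)\,r+f_1(E)\,x\,.
\end{equation}
Thus $\mathcal S_A$ is a vector space invariant under $E$, and $w\mapsto v$ is a linear map that
commutes with $E$.

\begin{lemma}\label{finite}
If $A$ is admissible, then $\mathcal S_A$ has finite dimension.
\end{lemma}

\begin{proof}
By \eqref{system}, each polynomial $f_if_{j-1}-f_{i-1}f_j$ with $i,j\geq3$, evaluated at $E$,
annihilates both $r$ and $x$. If one of these polynomials is nonzero, we are done. Suppose that all of
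them vanish. Then there are polynomials $R$ and $X$ without common zeros such that
$f_jR+f_{j-1}X=0$ for all $j\geq3$. Hence, for each $\sigma\in\mathbb C$, the polynomial
$W_\sigma(t):=R(\sigma)+X(\sigma)t$ is nonzero and $W_\sigma(t)A(t)/A(\sigma t)$ is a polynomial.

The choice $\sigma=0$ shows that $A$ is rational, say $A=N/M$ in lowest terms. Neither $N$ nor $M$
vanishes at $0$. So $N(t)M(\sigma t)$ and $M(t)N(\sigma t)$ are coprime for all but finitely many
$\sigma$, and for such $\sigma$ the second product divides $W_\sigma$. It follows that
$\deg M+\deg N\leq1$.

If $A=1$, then $y=0$. If $A=1+\zeta t$ with $\zeta\neq0$, then $f_{j+1}(E)=-\zeta Ef_j(E)$ for
$j\geq1$, and \eqref{system} with $j=3$ reads $Ey=0$. If $A=1/(1-\zeta t)$ with $\zeta\ne0$, then
$f_{j+1}=\zeta f_j$ for $j\geq1$, and the same equation reads $y=0$. In none of these cases is $A$
admissible.
\end{proof}

\subsection{The spectrum of the shift}

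Assume that $A$ is admissible, and let $\Sigma$ be the set of eigenvalues of $E$ on $\mathcal S_A$.
By Lemma \ref{finite}, $\mathcal S_A$ is the direct sum of the generalized eigenspaces of
$E$.\footnote{Passing from a finite-dimensional shift-invariant space to exponential polynomials is
the classical device for functional equations of Levi-Civita type.} Put
$$
g_\sigma(t):=\frac{A(t)}{A(\sigma t)}\,,\qquad L(t):=\frac{tA'(t)}{A(t)}\,,\qquad
\vartheta:=t\frac{d}{dt}\,.
$$
Then $g_\sigma(0)=1$, $L(0)=0$, and
\begin{equation}\label{cocycle}
g_\sigma(t)\,g_\tau(\sigma t)=g_{\sigma\tau}(t)\,,\qquad
L(t)-L(\sigma t)=\frac{\vartheta g_\sigma(t)}{g_\sigma(t)}\,.
\end{equation}
The eigenvectors for $\sigma$ are the sequences $w_k=\sigma^kW$ for which
\begin{equation}\label{eigen}
W\in\mathcal P_1\setminus\{0\}\,,\qquad V:=g_\sigma W\in\mathcal P_2\,,
\end{equation}
and for them $v_k=\sigma^kV$. Consequently $1\in\Sigma$. For each $\sigma\in\Sigma$ the series
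$g_\sigma$ is a rational function, and its degree $m(\sigma)$ lies in $\{-1,0,1,2\}$. Since $g_0=A$,
we can have $0\in\Sigma$ only if $A$ is rational.

\begin{lemma}\label{spectrum}
Let $\sigma$ and $\tau$ be nonzero elements of $\Sigma$.
\begin{itemize}
\item[(i)] $\sigma^{m(\tau)}=\tau^{m(\sigma)}$.
\item[(ii)] If $m(\sigma)=-1$, then $g_{1/\sigma}$ is a polynomial of degree one and
$1/\sigma\in\Sigma$.
\item[(iii)] If $L$ is rational, then $m(\sigma)=0$ and the polynomial part of $L$ is invariant under
$t\mapsto\sigma t$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{cocycle}, $g_\sigma(t)g_\tau(\sigma t)=g_\tau(t)g_\sigma(\tau t)$. The leading coefficients
at infinity give (i). If $m(\sigma)=-1$, then $V$ is constant and $W$ has degree one in \eqref{eigen}.
So $g_{1/\sigma}(t)=1/g_\sigma(t/\sigma)$ is a polynomial of degree one, and \eqref{eigen} holds for
$1/\sigma$ with $W=1$. For (iii), expand the second identity in \eqref{cocycle} at infinity. The
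right-hand side is $m(\sigma)+O(1/t)$, while the left-hand side has no constant term.
\end{proof}

For $\sigma\neq0$, a nonzero element of the generalized eigenspace and its image \eqref{vw} have the
form
\begin{equation}\label{jordan}
w_k=\sigma^k\sum_{i=0}^\ell W_i(t)\,\frac{k^{\ell-i}}{(\ell-i)!}\,,\qquad
v_k=\sigma^k\sum_{i=0}^\ell V_i(t)\,\frac{k^{\ell-i}}{(\ell-i)!}\,,
\end{equation}
with $W_i\in\mathcal P_1$, $V_i\in\mathcal P_2$ and $W_0\neq0$.

\begin{lemma}\label{blocks}
In \eqref{jordan}, with $L_\sigma(t):=L(\sigma t)$, one has $V_0=g_\sigma W_0$ and
\begin{align}
V_1&=g_\sigma\,(W_1-L_\sigma W_0)&&(\ell\geq1)\,,\label{V1}\\
V_2&=g_\sigma\,\big(W_2-L_\sigma W_1+\tfrac12(L_\sigma^2-\vartheta L_\sigma)W_0\big)&&(\ell\geq2)\,.
\label{V2}
\end{align}
If $\ell\geq1$, then $L$ is rational. If in addition $L$ is bounded at infinity, then $y=0$.
\end{lemma}

\begin{proof}
On the polynomial factor in \eqref{jordan}, $E$ acts as $\sigma\exp(d/dk)$, and $d/dk$ raises the
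index $i$ by one. Taylor's formula for $\log A(\sigma te^\epsilon)$ therefore turns \eqref{vw} into
\begin{equation}\label{eps}
\sum_{i}V_i\,\epsilon^i\equiv g_\sigma\,
\exp\Big(-\sum_{i\geq1}\frac{\epsilon^i}{i!}\,\vartheta^{i-1}L_\sigma\Big)\sum_iW_i\,\epsilon^i
\pmod{\epsilon^{\ell+1}}\,.
\end{equation}
The three formulas are the first coefficients of \eqref{eps}. If $\ell\geq1$, they give
$L_\sigma=W_1/W_0-V_1/V_0$. So $L$ is rational, and $m(\sigma)=0$ by Lemma \ref{spectrum}. If $L$ is
bounded at infinity, then so is each $\vartheta^{i}L_\sigma$, and \eqref{eps} shows that no $V_i$ has
degree greater than one.
\end{proof}

\section{Functional equations and Rodrigues formula}\label{S3}

We return to the polynomials \eqref{Gn}, without assuming that they are orthogonal. Their monic
multiples are $P_n=G_n/b_n$.

\subsection{The higher derivatives of the functional}

Define a linear operator $\mathrm D$ on $\mathcal P$ by $\mathrm D\omega_0:=0$ and
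$\mathrm D\omega_k:=\omega_{k-1}$, and let ${\bf D}$ be its transpose, that is,
$\langle{\bf Du},f\rangle:=\langle{\bf u},\mathrm Df\rangle$. Then $\mathrm DG_n=G_{n-1}$. From now on,
${\bf u}$ and ${\bf u}^{[k]}$ are the functionals given by
\begin{equation}\label{u}
\langle{\bf u},\omega_j\rangle:=u_j\,,\qquad\sum_{j\geq0}u_jt^j:=\frac1{A(t)}\,,\qquad
{\bf u}^{[k]}:={\bf D}^k{\bf u}\,.
\end{equation}
We set $u_j:=0$ for $j<0$, ${\bf u}^{[-1]}:={\bf 0}$ and $G_{-1}:=0$. By construction,
\begin{equation}\label{dual}
\langle{\bf u}^{[k]},\omega_n\rangle=u_{n-k}\,,\qquad\langle{\bf u}^{[k]},G_n\rangle=\delta_{k,n}
\quad(k,n=0,1,\ldots)\,.
\end{equation}

\begin{proposition}\label{equiv}
For any sequences $(B_k)_{k\geq0}$ and $(y_k)_{k\geq0}$, the following are equivalent.
\begin{itemize}
\item[(i)] The $P_n$ satisfy \eqref{TTRR} with $C_{n+1}=r_{n+1}y_n$.
\item[(ii)] The functionals ${\bf u}^{[k]}$ satisfy
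\begin{equation}\label{level}
y_k\,{\bf D}{\bf u}^{[k]}=(z-B_k)\,{\bf u}^{[k]}-r_k\,{\bf u}^{[k-1]}\quad(k=0,1,\ldots)\,.
\end{equation}
\item[(iii)] Relation \eqref{vw} holds with $w_k=r_k+x_kt$ and $v_k=r_k+B_kt+y_kt^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Statement (i) says that $zG_n=r_{n+1}G_{n+1}+B_nG_n+y_{n-1}G_{n-1}$ for all $n$. By \eqref{dual},
this is \eqref{level} tested on the basis $(G_n)_{n\geq0}$. Now test \eqref{level} on $\omega_{k+j}$
instead. Since $z\omega_n=r_{n+1}\omega_{n+1}+x_n\omega_n$, the result is
$$
r_{k+j+1}u_{j+1}+x_{k+j}u_j=r_ku_{j+1}+B_ku_j+y_ku_{j-1}\,,
$$
which holds trivially when $j<0$. These are the coefficients of $t^{j+1}$ in the identity
$\sum_{i\geq0}u_it^iw_{k+i}(t)=v_k(t)/A(t)$, that is, in \eqref{vw}.
\end{proof}

For $k=0$, \eqref{level} is the Pearson-type equation $y_0{\bf Du}=(z-B_0){\bf u}$. The equations of
higher level take the place of those for the pairs $(\phi^{[k]},\psi^{[k]})$ in \cite{CMP}.

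\subsection{A functional Rodrigues formula}

As in \cite{CMP}, the Rodrigues formula does not need regularity, and it shows when regularity holds.

\begin{proposition}[Rodrigues' formula]\label{rodrigues}
Under the equivalent conditions of Proposition \ref{equiv},
\begin{equation}\label{Rod}
P_n{\bf u}=y_0y_1\cdots y_{n-1}\,{\bf D}^n{\bf u}\,,\qquad
\langle{\bf u},P_nP_m\rangle=\delta_{n,m}\prod_{k=0}^{n-1}r_{k+1}y_k\quad(n,m=0,1,\ldots)\,.
\end{equation}
Consequently, $(G_n)_{n\geq0}$ is an OPS if and only if $w=(r_k+x_kt)_{k\geq0}$ belongs to
$\mathcal S_A$ and no $y_k$ vanishes. In that case $A$ is admissible.
\end{proposition}

\begin{proof}
The first formula is clear for $n=0$. If it holds up to $n$, then \eqref{TTRR} and \eqref{level} give
$$
P_{n+1}{\bf u}=y_0\cdots y_{n-1}\big((z-B_n){\bf u}^{[n]}-r_n{\bf u}^{[n-1]}\big)
=y_0\cdots y_n\,{\bf u}^{[n+1]}\,.
$$
The second formula follows from \eqref{dual} and $1/b_n=r_1\cdots r_n$. Every OPS satisfies
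\eqref{TTRR}, so the remaining claims follow from Proposition \ref{equiv}.
\end{proof}

\section{Main results: classification and regularity conditions}\label{S4}

For $\zeta\neq0$, replacing $(a_n,b_n)$ by $(\zeta^na_n,\zeta^nb_n)$ multiplies $G_n$ by $\zeta^n$.
It changes $A(t)$ to $A(\zeta t)$ and $r_k$ to $r_k/\zeta$, and it leaves the nodes and the $P_n$
alone. We call this a \emph{rescaling}. For a complex number $q\neq0$ that is not a root of unity, let
$$
(t;q)_\infty:=\sum_{n\geq0}\frac{(-1)^nq^{n(n-1)/2}}{(1-q)(1-q^2)\cdots(1-q^n)}\,t^n\,.
$$
This is the only series with constant term $1$ such that $(t;q)_\infty=(1-t)(qt;q)_\infty$.

In the next theorem $q$ is any such number and $\kappa,\lambda,\mu,\nu,\eta,\theta$ are complex
constants. The symbols $\kappa_k,\lambda_k,\theta_k$ denote complex numbers that depend only on the
parity of $k$.

\begin{theorem}\label{main}
The polynomials \eqref{Gn} form an OPS if and only if, after a rescaling, the data \eqref{data} and
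the nodes belong to one of the families below and
\begin{equation}\label{regular}
r_{k+1}\,y_k\neq0\quad(k=0,1,\ldots)\,.
\end{equation}
\begin{itemize}
\item[(I)] $A(t)=(t;q)_\infty$,
\begin{align*}
r_k&=(q^k-1)(\kappa q^{k-1}+\lambda+\mu q^{1-k})\,,\quad x_k=\theta+\mu q^{-k}+\eta q^k\,,\\
y_k&=q^k(\kappa q^k-\eta)\,,\quad
B_k=\theta+(\eta-\lambda+\kappa q^{-1})q^k-(1+q^{-1})\kappa q^{2k}\,.
\end{align*}
\item[(II)] $(1+\nu t)A(t)=(1+\lambda t+\mu t^2)A(qt)$,
$$
r_k=\kappa(q^k-1)\,,\quad x_k=\theta+\kappa\nu q^k\,,\quad y_k=\kappa\mu q^k\,,\quad
B_k=\theta+\kappa\lambda q^k\,.
$$
\item[(III)] $A(t)=(1-t)(q^2t;q)_\infty$,
\begin{align*}
r_k&=(q^k-1)(\kappa q^k+\lambda)\,,\quad x_k=\theta+(\kappa-\lambda)q^{k+1}\,,\\
y_k&=q^{k+2}(\kappa q^{k+1}-\kappa+\lambda)\,,\quad
B_k=\theta+(1+q^2)(\kappa-\lambda)q^k-(1+q^3)\kappa q^{2k}\,.
\end{align*}
\item[(IV)] $A(t)=(t^2;q^2)_\infty$, $\kappa_0=-\lambda_0$,
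$$
r_k=\kappa_k+\lambda_kq^k\,,\quad x_k=\theta_k\,,\quad y_k=-\lambda_kq^k\,,\quad B_k=\theta_k\,.
$$
\item[(V)] $A(t)=(1-t)(q^2t^2;q^2)_\infty$, $\kappa_0=-\lambda_0$,
$$
r_k=\kappa_k+\lambda_kq^k\,,\quad x_k=\theta+\kappa_k\,,\quad y_k=-\lambda_{k+1}q^{k+1}\,,\quad
B_k=x_k+r_{k+1}-r_k\,.
$$
\item[(VI)] $A(t)=e^t$,
\begin{align*}
r_k&=k\big(\kappa(k-1)^2+\lambda(k-1)+\mu\big)\,,\quad x_k=\theta+(\lambda-\eta)k+\kappa k^2\,,\\
y_k&=\kappa k+\eta\,,\quad B_k=\theta-\mu+(\kappa-\lambda-\eta)k-2\kappa k^2\,.
\end{align*}
\item[(VII)] $(1+\nu t)A'(t)=(\lambda+\mu t)A(t)$,
$$
r_k=\kappa k\,,\quad x_k=\theta+\kappa\nu k\,,\quad y_k=-\kappa\mu\,,\quad
B_k=\theta+\kappa(\nu k-\lambda)\,.
$$
\item[(VIII)] $A(t)=e^{t^2}$, $\kappa_0=0$,
$$
r_k=\kappa_k+\lambda_kk\,,\quad x_k=\theta_k\,,\quad y_k=-2\lambda_k\,,\quad B_k=\theta_k\,.
$$
\end{itemize}
The monic OPS then satisfies \eqref{TTRR} with these $B_n$ and with $C_{n+1}=r_{n+1}y_n$. It is
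orthogonal with respect to the functional \eqref{u}, and the Rodrigues formula \eqref{Rod} holds.
\end{theorem}

By Propositions \ref{equiv} and \ref{rodrigues}, two things have to be shown. First, the listed data
satisfy \eqref{vw}. Second, if $A$ is admissible, then every $w\in\mathcal S_A$ with $r_0=0$ is on
the list after a rescaling.

\subsection{The listed data solve the system}\label{S41}

For every $A$, the pairs $(W,V)=(W,W)$ with $W\in\mathcal P_1$ satisfy $V=g_1W$. In (I)--(V) the
following pairs satisfy $V=g_\sigma W$ as well, where $W$ stands for an arbitrary element of
$\mathcal P_1$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
&\sigma&W&V\\ \hline
\mathrm{(I)}&q^{-1}&1-t/q&1\\
&q&W&(1-t)W\\
&q^2&1&(1-t)(1-qt)\\ \hline
\mathrm{(II)}&q&1+\nu t&1+\lambda t+\mu t^2\\ \hline
\mathrm{(III)}&q&1-qt&(1-t)(1-q^2t)\\
&q^2&1&(1-t)(1-q^3t)\\ \hline
\mathrm{(IV)}&-1&W&W\\
&\pm q&1&1-t^2\\ \hline
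\mathrm{(V)}&-1&1+t&1-t\\
&\pm q&1&(1-t)(1\pm qt)
\end{array}
\end{equation}
Each line follows from $(t;q)_\infty=(1-t)(qt;q)_\infty$ or from the definition of $A$. The formulas
in (I)--(V) describe exactly those linear combinations of the sequences $(\sigma^kW,\sigma^kV)$,
including $\sigma=1$, that have $r_0=0$.

Let $A=e^t$ and $\Delta:=E-1$. Then $f_j(E)=(-\Delta)^j/j!$, and \eqref{system} for $j=3,4$ reads
$\Delta^3r=3\Delta^2x$ and $\Delta^4r=4\Delta^3x$. Together these force $\Delta^4r=\Delta^3x=0$, and
then the other equations hold too. By \eqref{By}, $B=x-\Delta r$ and
$y=\frac12\Delta^2r-\Delta x$. So (VI) consists of \emph{all} elements of $\mathcal S_A$ with $r_0=0$.

Let $A=e^{t^2}$. Then $f_{2j}(E)=(1-E^2)^j/j!$ and $f_{2j+1}=0$. The system \eqref{system} reduces to
$(1-E^2)x=(1-E^2)^2r=0$, and $B=x$, $y=(1-E^2)r$. So (VIII) consists of \emph{all} elements of
$\mathcal S_A$ with $r_0=0$.

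In (VII), $w_k=\theta t+\kappa k(1+\nu t)$ and $(1+\nu t)L=t(\lambda+\mu t)$. The computation
\eqref{eps}, with $\sigma=\ell=1$, gives $v_k=w_k-\kappa t(\lambda+\mu t)$, as stated.

\subsection{The case of a nonzero degree}

We now begin the converse, using the notation of Section \ref{S2}.

\begin{proposition}\label{qcase}
Let $A$ be admissible, and suppose that $m(\sigma)\neq0$ for some nonzero $\sigma\in\Sigma$. Then,
after a rescaling, each $w\in\mathcal S_A$ with $r_0=0$ belongs to one of the families
{\rm(I)--(V)}.
\end{proposition}

\begin{proof}
By Lemma \ref{spectrum}(iii), $L$ is not rational. Hence $A$ is not rational, and $0\notin\Sigma$. By
Lemma \ref{blocks}, $\mathcal S_A$ is spanned by eigenvectors. So it is enough to show that, after a
rescaling, $A$ is one of the series in (I)--(V) and every eigenvector with $\sigma\neq1$ is a multiple
of one listed for it in \eqref{table}.

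By Lemma \ref{spectrum}(ii), $m$ takes a positive value on $\Sigma$. Choose $q\in\Sigma$ for which
$m(q)$ is positive and as small as possible. For $n\geq1$, \eqref{cocycle} shows that $g_{q^n}$ has
degree $n\,m(q)\neq0$, so $q^n\neq1$. Therefore $A$ is determined by $g_q$.

\smallskip
\emph{Case $m(q)=1$.} Lemma \ref{spectrum}(i) gives $\sigma=q^{m(\sigma)}$ for all $\sigma\in\Sigma$.
Hence $\Sigma\subset\{q^{-1},1,q,q^2\}$. If $g_q$ is a polynomial, we rescale so that $g_q=1-t$. Then
$A=(t;q)_\infty$, and the solutions of \eqref{eigen} are those listed under (I).

If $g_q$ is not a polynomial, then by \eqref{eigen}
$$
g_q(t)=\frac{(1-\zeta_1t)(1-\zeta_2t)}{1-\zeta_3t}\,,\qquad\zeta_1\zeta_2\zeta_3\neq0\,,\quad
\zeta_3\notin\{\zeta_1,\zeta_2\}\,.
$$
For $\sigma=q$, \eqref{eigen} forces $W$ to be a multiple of $1-\zeta_3t$. By Lemma
\ref{spectrum}(ii), $q^{-1}\notin\Sigma$. If also $q^2\notin\Sigma$, we are in (II).

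Suppose that $q^2\in\Sigma$. Since $m(q^2)=2$, the corresponding $W$ is constant, and so
$g_{q^2}(t)=g_q(t)g_q(qt)$ is a polynomial. Its two denominators can cancel only if
$\zeta_3\in\{q\zeta_1,q\zeta_2\}$ and $q\zeta_3\in\{\zeta_1,\zeta_2\}$. We may assume that
$\zeta_3=q\zeta_1$, and then $\zeta_2=q^2\zeta_1$ because $q^2\neq1$. Rescaling to $\zeta_1=1$ gives
(III).

\smallskip
\emph{Case $m(q)=2$.} Now $W$ is constant for $\sigma=q$, and
$g_q=(1-\zeta_1t)(1-\zeta_2t)$ with $\zeta_1\zeta_2\neq0$. By the choice of $q$ and Lemma
\ref{spectrum}(ii), $m$ takes only the values $0$ and $2$ on $\Sigma$. Lemma \ref{spectrum}(i) then
gives $\Sigma\subset\{\pm1,\pm q\}$, with $m(\pm1)=0$ and $m(\pm q)=2$ whenever these points lie in
$\Sigma$. If $\Sigma=\{1,q\}$, we are in (II) with $\nu=0$.

Otherwise we claim that, up to the order of $\zeta_1$ and $\zeta_2$,
\begin{equation}\label{claim}
\zeta_2=-\zeta_1\quad\text{or}\quad\zeta_2=-q\zeta_1\,.
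\end{equation}
Write $\log A(t)=-\sum_{n\geq1}l_nt^n/n$. Then
$\log g_\sigma(t)=-\sum_{n\geq1}(1-\sigma^n)l_nt^n/n$, and in particular
\begin{equation}\label{power}
(1-q^n)\,l_n=\zeta_1^n+\zeta_2^n\quad(n=1,2,\ldots)\,.
\end{equation}

Suppose that $-q\in\Sigma$. Then $g_{-q}=(1-\xi_1t)(1-\xi_2t)$ and
$(1-(-q)^n)l_n=\xi_1^n+\xi_2^n$. Comparing with \eqref{power} for $n=2$ and $n=4$, we can order the
$\xi_i$ so that $\xi_i=\pm\zeta_i$. For $n=1$ we get
$$
(1+q)(\zeta_1+\zeta_2)=(1-q)(\xi_1+\xi_2)\,.
$$
If the two signs agree, this gives $\zeta_1+\zeta_2=0$. If they differ, say $\xi_1=\zeta_1$ and
$\xi_2=-\zeta_2$, it gives $\zeta_2=-q\zeta_1$.

Suppose that $-1\in\Sigma$. As $m(-1)=0$, we have $g_{-1}=(1-\xi t)/(1-\xi't)$ for some
$\xi,\xi'\in\mathbb C$, so that $(1-(-1)^n)l_n=\xi^n-\xi'^{\,n}$. The case $n=2$ shows that
$\xi'=\pm\xi$. If $\xi'=\xi$, then $l_1=0$ and $\zeta_1+\zeta_2=0$. If $\xi'=-\xi\neq0$, then
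$l_1=\xi$ and $l_3=\xi^3$, and \eqref{power} gives
$$
\zeta_1+\zeta_2=(1-q)\xi\neq0\,,\qquad\zeta_1^3+\zeta_2^3=(1-q^3)\xi^3\,.
$$
Hence $\zeta_1\zeta_2=-q\xi^2$ and $\{\zeta_1,\zeta_2\}=\{\xi,-q\xi\}$. This proves \eqref{claim}.

After rescaling to $\zeta_1=1$, we have $g_q=1-t^2$ or $g_q=(1-t)(1+qt)$. So $A$ is the series in (IV)
or the one in (V). In both cases the solutions of \eqref{eigen} for $\sigma=-1,\pm q$ are those in
\eqref{table}.
\end{proof}

\subsection{The case of degree zero}

\begin{proposition}\label{onecase}
Let $A$ be admissible, and suppose that $m(\sigma)=0$ for every nonzero $\sigma\in\Sigma$. Then, after
a rescaling, each $w\in\mathcal S_A$ with $r_0=0$ belongs to one of the families {\rm(VI)--(VIII)}.
\end{proposition}

\begin{proof}
Elements of the generalized eigenspace of $0$ vanish for large $k$. Since $A$ is admissible, there is
therefore an element \eqref{jordan} with $\sigma\neq0$ and $y\neq0$. Here $\ell\geq1$, because
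$\deg V_0=\deg W_0\leq1$. By Lemma \ref{blocks}, $L$ is a rational function of degree $p\geq1$. A
rational $A$ would make $L$ bounded at infinity, so $0\notin\Sigma$. Lemma \ref{spectrum}(iii) shows
that $\tau^p=1$ for all $\tau\in\Sigma$, and \eqref{V1} shows that
$$
p+\deg W_0\leq2\,.
$$

If $p=1$, then $\sigma=1$ and $LW_0=W_1-V_1\in\mathcal P_2$. If $p=2$, then $W_0$ is constant. In that
case $g_\sigma=V_0/W_0$ is a polynomial of degree zero, so $g_\sigma=1$, and \eqref{V1} shows that $L$
is a polynomial. Recalling that $L(0)=0$, we are left with three possibilities:
\begin{itemize}
\item[(a)] $L=\lambda t$ with $\lambda\neq0$;
\item[(b)] $L=\mu t^2$ with $\mu\neq0$;
\item[(c)] $L=t(\lambda+\mu t)/(1+\nu t)$ in lowest terms, with $\mu\neq0$ and
$(\lambda,\nu)\neq(0,0)$.
\end{itemize}
In (a) and (b), a rescaling gives $A=e^t$ and $A=e^{t^2}$, and these were solved completely in Section
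\ref{S41}.

In (c), the polynomial part of $L$ has a nonzero linear term, so $\Sigma=\{1\}$ by Lemma
\ref{spectrum}(iii). Thus every nonzero $w\in\mathcal S_A$ has the form \eqref{jordan} with
$\sigma=1$. If $\ell\geq1$, then $LW_0\in\mathcal P_2$ by \eqref{V1}, which forces $W_0$ to be a
multiple of $1+\nu t$. In particular $LW_0$ has degree exactly two. If $\ell\geq2$, the term $L^2W_0$
in \eqref{V2} has degree $p+2\geq3$, while the other terms have degree at most $p+1$. This contradicts
$V_2\in\mathcal P_2$. Hence $w_k=w_0+\kappa k(1+\nu t)$ for some $\kappa$, and the condition $r_0=0$
gives (VII).
\end{proof}

Propositions \ref{qcase} and \ref{onecase} complete the proof of Theorem \ref{main}. Nothing was
assumed about the nodes, and their form can now be read off.

\begin{corollary}
If the polynomials \eqref{Gn} form an OPS, then one of the following holds:
$x_k=\theta+\mu q^{-k}+\eta q^k$ with $q\neq0$ not a root of unity; $x_k$ is a polynomial in $k$ of
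degree at most two; or $x_{k+2}=x_k$ for all $k$.
\end{corollary}

\begin{remark}
Theorem \ref{main} classifies the data, and one OPS may come from several choices of them. For
instance, the recurrence coefficients in {\rm(II)} do not depend on $\nu$. The families also overlap
for special values of the parameters. Finite orthogonal systems are not covered.
\end{remark}

\section{Identification of the eight families}\label{S5}

\subsection{The classical families}

We need Theorem B when $(d_n)_{n\geq0}$ is a geometric progression. We may multiply $(\phi,\psi)$ by a
constant and replace $x(s)$ by $x(-s)$, so we may assume that $d_n=q^{-n/2}$. The polynomial
$\phi\,\mathrm D_xz^n+\psi\,\mathrm S_xz^n$ then has degree $n+1$, and \eqref{Pearson} has exactly one
solution with $\langle{\bf u},1\rangle=1$. By \cite[Theorems 4.1 and 4.2]{CMP}, this solution is
regular if and only if none of the numbers $C_{n+1}$ below is zero, and its recurrence coefficients
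are then as follows.

If $q\neq1$, put $Z:=z-\mathfrak c_3$, $h:=(q^{1/2}-q^{-1/2})/2$ and
$\varrho:=\mathfrak c_1\mathfrak c_2$. The pairs in question are
$$
\psi=Z+e_++e_-\,,\qquad\phi=h\big(-Z^2+(e_+-e_-)Z+2\varrho-2\chi\big)\,,
$$
with arbitrary constants $e_+,e_-,\chi$, and
\begin{equation}\label{qclass}
\begin{aligned}
B_n&=\mathfrak c_3+(e_+q^{-1}-e_-)q^n-(1+q^{-1})e_+q^{2n}\,,\\
C_{n+1}&=(q^{n+1}-1)\big(e_+^2q^{3n}+e_+e_-q^{2n}+\chi q^n-\varrho\big)\,.
\end{aligned}
\end{equation}
If $q=1$, the pairs are $\psi=z+\psi_0$ and $\phi=\phi_1z+\phi_0$, and
\begin{equation}\label{oneclass}
\begin{aligned}
B_n&=-\psi_0+(\mathfrak c_4-2\phi_1)n-2\mathfrak c_4n^2\,,\\
C_{n+1}&=(n+1)\big(\mathfrak c_4^2n^3+2\mathfrak c_4\phi_1n^2+\chi_1n+\chi_0\big)\,,
\end{aligned}
\end{equation}
where $\chi_1:=\phi_1^2+\mathfrak c_4(\psi_0+\mathfrak c_6)-\mathfrak c_5^2/4$ and
$\chi_0:=\phi_1\psi_0-\phi_0$. By a suitable choice of the lattice and of the pair, all the constants
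in \eqref{qclass} and \eqref{oneclass} can be given arbitrary values.

\begin{theorem}\label{classical}
The monic OPS that occur in {\rm(I)} or {\rm(II)} with $q>0$, or in {\rm(VI)} or {\rm(VII)}, are
exactly the monic OPS that are classical on a lattice with $(d_n)_{n\geq0}$ a geometric progression.
\end{theorem}

\begin{proof}
The coefficients in (I) are \eqref{qclass} with
\begin{equation}\label{dict1}
\mathfrak c_3=\theta\,,\quad e_+=\kappa\,,\quad e_-=\lambda-\eta\,,\quad
\chi=\kappa\mu-\lambda\eta\,,\quad\varrho=\mu\eta\,,
\end{equation}
and those in (II) are \eqref{qclass} with $e_+=\varrho=0$. The coefficients in (VI) are
\eqref{oneclass} with
\begin{equation}\label{dict2}
\mathfrak c_4=\kappa\,,\quad\psi_0=\mu-\theta\,,\quad2\phi_1=\lambda+\eta\,,\quad
\chi_1=\kappa\mu+\lambda\eta\,,\quad\chi_0=\mu\eta\,,
\end{equation}
and those in (VII) are \eqref{oneclass} with $\mathfrak c_4=\chi_1=0$.

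Conversely, we solve \eqref{dict1} for the parameters of (I). If $e_+\neq0$, take a root $\eta$ of
$\eta(\eta^2+e_-\eta+\chi)=e_+\varrho$, and put $\lambda=e_-+\eta$ and $\mu=(\chi+\lambda\eta)/e_+$.
If $e_+=0$, take a nonzero root of $\eta^2+e_-\eta+\chi=0$, and put $\lambda=e_-+\eta$ and
$\mu=\varrho/\eta$. This fails only when $e_+=e_-=\chi=0$. In that case $B_n$ is constant and
$C_{n+1}=\varrho(1-q^{n+1})$ with $\varrho\neq0$. These coefficients occur in (I) with $q^{1/2}$ in
place of $q$, for $\kappa=0$, $\lambda=\eta$, $\eta^2=q^{1/2}\varrho$ and $\mu=\varrho/\eta$.

In the same way, \eqref{dict2} can be solved unless $\mathfrak c_4=\phi_1=\chi_1=0$. In that case
$B_n$ is constant and $C_{n+1}=\chi_0(n+1)$, which occurs in (VII) with $\nu=0$.
\end{proof}

In the terminology of \cite{KLS2010}, and up to affine changes of variable, the general member of (I)
is a continuous dual $q$-Hahn sequence and that of (VI) is a continuous dual Hahn sequence. Family
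(II) gives the Al-Salam--Carlitz polynomials. Family (VII) gives the Charlier polynomials for
$\nu\neq0$ and the Hermite polynomials for $\nu=0$.

\subsection{The two families with an even series}

In (IV) and (VIII) the series $A$ is even. With $\pi(z):=(z-\theta_0)(z-\theta_1)$, \eqref{Gn} becomes
$$
G_{2n}=\sum_{j=0}^na_{2n-2j}\,b_{2j}\,\pi^j\,,\qquad
G_{2n+1}=(z-\theta_0)\sum_{j=0}^na_{2n-2j}\,b_{2j+1}\,\pi^j\,.
$$
As polynomials in $\pi$, both sums are again of the form \eqref{Gn}, with all nodes equal to zero and
with $r_j$ replaced by $r_{2j}r_{2j\mp1}$. For (IV) they belong to (I), with $q^2$ in place of $q$ and
$\mu=\eta=0$. For (VIII) they belong to (VI) with $\kappa=0$ and $\lambda=\eta$, and so they are
Laguerre polynomials. Thus (IV) and (VIII) are quadratic transforms of classical families.

\subsection{The two remaining families}

In (III) and (V) we have $A(t)=(1-t)\widehat A(t)$, where $\widehat A(t)$ is $(q^2t;q)_\infty$ and
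$(q^2t^2;q^2)_\infty$, respectively. Keep $r_k$ and $x_k$, and replace $A$ by $\widehat A$. After a
rescaling, the new data lie in (I) with $\mu=0$ and in (IV), respectively. Before the rescaling, and
in both cases, \eqref{eigen} gives $\widehat y_k=y_{k+1}$. So the new polynomials $\widehat G_n$ form
an OPS whenever the $G_n$ do. Since $G_n=\widehat G_n-\widehat G_{n-1}$, \eqref{dual} shows that
$\widehat{\bf u}={\bf u}-{\bf Du}$. By \eqref{level} with $k=0$,
$$
(z-B_0-y_0)\,{\bf u}=-y_0\,\widehat{\bf u}\,.
$$
Hence the functionals of (III) and (V) come from those of (I) and (IV) through division by a linear
factor.

\begin{remark}
If $\kappa\neq0$ and $\kappa\neq\lambda$, the OPS in {\rm(III)} does not occur in {\rm(I)}. Indeed, the
exponentials in $B_n$ show that the base would have to be the same $q$. Divide the square of the
coefficient of $q^{2n}$ in $B_n$ by the coefficient of $q^{4n}$ in $C_{n+1}$. The quotient is
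$(1+q)^2/q^3$ in {\rm(I)} and $(1+q^3)^2/q^5$ in {\rm(III)}, and these agree only if $q^4=1$. Such
members of {\rm(III)} can be positive definite. For $0<q<1$, real $\theta$, $\lambda=-1$ and
$\kappa<-1/(1-q)$, all the numbers $r_{k+1}$ and $y_k$ are positive.
\end{remark}

\end{document}
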